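\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\mult}{mult}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}

\title[Nagata's inequality for conjugate points]{Nagata's inequality for conjugate points over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that sixteen conjugate points of the projective plane over a perfect field satisfy the non-strict Nagata inequality if and only if they do not lie on a cubic. In particular, the inequality holds for a Zariski dense set of configurations over $\overline{\bF}_p$. We prove analogous criteria on del Pezzo, K3 and abelian surfaces, and we give a condition on Frobenius under which a nef divisor of square zero stays nef on the closed fibres of a family.
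\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nagata's conjecture predicts that for $r\geq 10$ very general points $x_1,\dots,x_r$ of the projective plane, every plane curve $B$ satisfies
\begin{equation}\label{e-nagata}
\sqrt{r}\,\deg B\ \geq\ \sum_{i=1}^{r}\mult_{x_i}B,
\end{equation}
and that equality never occurs. Nagata proved this when $r$ is a square (\cite{Nag59}). We call \eqref{e-nagata} \emph{Nagata's inequality}. It says that the divisor $\sqrt{r}H-\sum_i E_i$ on the blow-up, whose self-intersection is zero, is nef.

Very general points are required to avoid countably many proper closed subsets, and over $\overline{\bF}_p$ countably many such subsets can contain every point. Moreover, nefness is not an open condition in families (\cite{Lan13, Lan15, Les14}). So even for $r=16$, Nagata's theorem does not tell us which configurations over a finite field satisfy \eqref{e-nagata}. The standard way to obtain one is to make the divisor effective, for instance by placing the points on an integral quartic, but these configurations are special. The behaviour of nef divisors of square zero over $\overline{\bF}_p$ is also the subject of questions of Keel, see \cite{Kee03, Tot09}.

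Our main result gives a complete answer for sixteen points which form one Galois orbit.

\begin{theorem}[Corollary \ref{c-plane}]\label{main-thm}
Let $k$ be a perfect field, for example a finite field. Let $Z\subset\bP^2_k$ be a closed point of degree $16$, with geometric points $x_1,\dots,x_{16}$. Then
\[
4\deg B\ \geq\ \sum_{i=1}^{16}\mult_{x_i}B
\]
holds for every curve $B\subset\bP^2_{\overline{k}}$ if and only if $Z$ does not lie on a cubic.
\end{theorem}

This is a case of Theorem \ref{t-closed-point}, which also applies to del Pezzo, K3 and abelian surfaces.

The proof compares two estimates for the sum $C$ of the conjugates of a curve on which a divisor $L$ of square zero is negative. If $C$ has large degree, adjunction forces $L\cdot C\geq -\frac12K_X\cdot L$. On the other hand, Galois invariance forces $L\cdot C$ to be a negative multiple of a certain integer $d(L)$, defined in Subsection \ref{notation}. When $d(L)$ is large enough the two are incompatible.

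\begin{proposition}[Proposition \ref{p-bound}]
Let $X$ be a smooth projective surface over a perfect field, let $A$ be an ample divisor, and let $L$ be a divisor with $L^2=0$ and $L\cdot A>0$. If $K_X\cdot L<2d(L)$, then the $A$-degree of an integral curve on which $L$ is negative is bounded in terms of $K_X^2$, $K_X\cdot A$, $L\cdot A$ and the geometric Picard number.
\end{proposition}

Both ingredients have precedents. Steffens combined the inequality of Ein and Lazarsfeld \cite{EL93} with integrality of degrees to obtain maximal Seshadri constants at a very general point of a surface of Picard number one (\cite{Ste98}). Related inequalities for several very general points are due to Xu (\cite{Xu94}). Symmetry has been used to restrict the classes of negative curves for very general points in \cite{HR08}, and for orbits of finite groups in \cite{BDHHSS19}. Here adjunction replaces the inequalities that come from moving the points, and the Galois group supplies the symmetry. This is what allows us to work over a finite field.

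\begin{corollary}[Corollary \ref{c-dense}]
For every prime $p$, the $16$-tuples of distinct points of $\bP^2(\overline{\bF}_p)$ which satisfy Nagata's inequality are Zariski dense in $(\bP^2)^{16}$.
\end{corollary}

\begin{remark}
These results fall short of Nagata's conjecture over $\overline{\bF}_p$: we do not prove the strict inequality, and in the plane we treat only $r=16$. Nor do we answer Keel's question \cite{Kee03}, which asks whether a line bundle on a smooth projective surface over $\overline{\bF}_p$ that is positive on every curve must be ample. Strictness for a single closed point as in Theorem \ref{main-thm} over a finite field would give a negative answer, see Remark \ref{r-strict}.
\end{remark}

The same method applies to the specialisation of nefness. Langer \cite{Lan15} raised the problem of whether a nef line bundle in characteristic $0$ has nef reduction at a dense set of primes. For divisors of square zero on surfaces we obtain the following sufficient condition, valid also in equal characteristic.

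\begin{theorem}[Theorem \ref{t-specialisation}]
Let $T$ be an integral scheme of finite type over $\bZ$, and let $\mathcal{X}\to T$ be a smooth projective morphism with geometrically connected fibres of dimension $2$. Let $L$ be a line bundle on $\mathcal{X}$ whose restriction to the geometric generic fibre is nef, numerically non-trivial and of square zero. Then there is a dense open subset $U\subseteq T$ such that $L_t$ is nef for every closed point $t\in U$ with
\[
K_{\mathcal{X}_t}\cdot L_t<2d(L_t).
\]
\end{theorem}

\section{Preliminaries}

\subsection{Notation}\label{notation}

\begin{enumerate}
\item We denote by $k$ a perfect field and put $G=\Gal(\overline{k}/k)$.
\item A \emph{surface} over $k$ is a smooth, projective, geometrically connected $k$-scheme $X$ of dimension $2$. We write $\overline{X}=X\times_k\overline{k}$. A divisor on $X$ is \emph{nef} if it has non-negative degree on every curve of $\overline{X}$.
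\item We write $\Num(\overline{X})$ for the lattice of divisors modulo numerical equivalence, $\rho(\overline{X})$ for its rank, and $N(X)=\Num(\overline{X})^G$ for the invariant sublattice.
\item Suppose that $L\in N(X)$ has non-zero intersection with some class in $N(X)$. Then $d(L)$ is the positive generator of the subgroup $\{L\cdot D : D\in N(X)\}$ of $\bZ$.
\item If $X\to S$ is a blow-up of surfaces, a divisor class on $S$ and its pullback to $X$ are denoted by the same letter.
\end{enumerate}

\subsection{Curves of negative degree}

We use the Hodge index theorem (\cite[Theorem V.1.9]{Ha77}): the intersection form on $\Num(\overline{X})\otimes\bR$ has signature $(1,\rho(\overline{X})-1)$. In particular, two classes with non-negative squares and positive degrees with respect to an ample class have non-negative intersection.

\begin{lemma}\label{l-orbit}
Let $X$ be a surface over $k$ and let $\Gamma\subset\overline{X}$ be an integral curve. Let $\Gamma_1,\dots,\Gamma_c$ be its distinct $G$-conjugates and put $C=\sum_i\Gamma_i$. Then the class of $C$ lies in $N(X)$, and:
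\begin{enumerate}
\item $D\cdot C=c\,(D\cdot\Gamma)$ for every $D\in N(X)$;
\item $C\cdot(C+K_X)\geq -2c$;
\item if $C\cdot(C+K_X)<0$, then every $\Gamma_i$ is a smooth rational curve.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $C$ is $G$-stable and $G$ preserves intersection numbers. This gives the first assertion and (1). The conjugates have the same arithmetic genus, so by adjunction
\[
C\cdot(C+K_X)=c\,(2p_a(\Gamma)-2)+2\sum_{i<j}\Gamma_i\cdot\Gamma_j .
\]
The last sum is non-negative, and (2) and (3) follow.
\end{proof}

\begin{lemma}\label{l-independent}
Let $X$ be a surface over $k$, let $A$ be an ample class, and let $L$ be a class with $L^2=0$ and $L\cdot A>0$. Then there are at most $\rho(\overline{X})$ integral curves $\Gamma\subset\overline{X}$ with $L\cdot\Gamma<0$.
\end{lemma}

\begin{proof}
We show that the classes of these curves are linearly independent. A non-trivial relation can be written as $D\equiv D'$, where $D$ and $D'$ are non-negative combinations of these curves with no common component, not both zero. Intersecting with $A$ shows that neither is zero. Then $D^2=D\cdot D'\geq0$ and $D\cdot A>0$. The Hodge index theorem gives $L\cdot D\geq0$, whereas $L$ is negative on every component of $D$.
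\end{proof}

\section{Nefness on blow-ups of closed points}

We begin with the general bound. It will be used in Section \ref{s-specialisation}.

\begin{proposition}\label{p-bound}
Let $X$ be a surface over $k$. Let $A,L\in N(X)$, with $A$ ample, $L^2=0$ and $L\cdot A>0$. Suppose that $K_X\cdot L<2d(L)$. Then every integral curve $\Gamma\subset\overline{X}$ with $L\cdot\Gamma<0$ satisfies
\[
2\,A\cdot\Gamma\ \leq\ \max\Big\{0,\ \tfrac12\big(8\rho(\overline{X})-K_X^2\big)(L\cdot A)\Big\}-K_X\cdot A .
\]
\end{proposition}

\begin{proof}
Let $C$ be the sum of the $c$ conjugates of $\Gamma$, and put $D=2C+K_X$. By Lemma \ref{l-independent} we have $c\leq\rho(\overline{X})$. Hence Lemma \ref{l-orbit} gives
\begin{equation}\label{e-lower}
D^2=4\,C\cdot(C+K_X)+K_X^2\ \geq\ K_X^2-8\rho(\overline{X}).
\end{equation}
The number $L\cdot C$ is a negative multiple of $d(L)$. Therefore $L\cdot D\leq K_X\cdot L-2d(L)\leq-1$.

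The plane spanned by $L$ and $A$ has signature $(1,1)$, so its orthogonal complement is negative definite. Write $D=xL+yA+D'$ with $D'$ in this complement. Then
\[
y=\frac{L\cdot D}{L\cdot A}\leq-\frac{1}{L\cdot A},
\]
and
\[
D^2\leq(xL+yA)^2=2y\,(D\cdot A)-y^2A^2\leq 2y\,(D\cdot A).
\]
If $D\cdot A>0$, we deduce $D^2\leq-2(D\cdot A)/(L\cdot A)$. Together with \eqref{e-lower} this gives
\[
D\cdot A\leq\tfrac12\big(8\rho(\overline{X})-K_X^2\big)(L\cdot A).
\]
The statement follows, since $2A\cdot\Gamma\leq2A\cdot C=D\cdot A-K_X\cdot A$.
\end{proof}

For the blow-up of one closed point, the divisibility in Lemma \ref{l-orbit}(1) lets us list all the possible obstructions.

\begin{theorem}\label{t-closed-point}
Let $S$ be a surface over $k$ and let $H\in N(S)$ be an ample class. Suppose that:
\begin{enumerate}
\item $-K_S\equiv\iota H$ for an integer $\iota\geq0$;
\item $H^2$ divides $H\cdot D$ for every $D\in N(S)$.
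\end{enumerate}
Let $Z\subset S$ be a closed point of degree $(\iota+1)^2H^2$. Let $X\to S$ be its blow-up, with exceptional divisor $E$, and put $L=(\iota+1)H-E$.

Then $L^2=0$. Moreover, $L$ fails to be nef if and only if there is a reduced $G$-stable curve $B\subset\overline{S}$, with $H\cdot B=aH^2$ and with multiplicity $m$ at every geometric point of $Z$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $m=1$ and $1\leq a\leq\iota$;
\item[(b)] $\iota=1$, $(a,m)=(3,2)$, and all components of $B$ are rational;
\item[(c)] $\iota=0$, $(a,m)\in\{(1,2),(2,3)\}$, and all components of $B$ are rational.
\end{enumerate}
\end{theorem}

Condition (2) holds whenever $N(S)=\bZ H$.

\begin{proof}
Put $h=H^2$ and $\kappa=\iota+1$, so that $Z$ has degree $r=\kappa^2h$. As $k$ is perfect, $\overline{X}$ is the blow-up of $\overline{S}$ at $r$ distinct points, which $G$ permutes transitively. We have $L^2=\kappa^2h-r=0$ and $K_X\equiv-\iota H+E$.

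Let $B$ be a curve with $H\cdot B=ah$ and with multiplicity $m$ at each of the $r$ points. Its strict transform $C$ satisfies
\begin{equation}\label{e-degree}
L\cdot C=\kappa ah-rm=\kappa h\,(a-\kappa m).
\end{equation}
In each of the cases (a), (b), (c) we have $a<\kappa m$, so $L$ is not nef.

Conversely, let $\Gamma\subset\overline{X}$ be an integral curve with $L\cdot\Gamma<0$, and let $C$ be the sum of its $c$ conjugates. No component of $C$ is exceptional, because $L$ has degree $1$ on each exceptional curve. So $C$ is the strict transform of a reduced $G$-stable curve $B\subset\overline{S}$. By transitivity, $B$ has the same multiplicity $m$ at all $r$ points. By (2), we have $H\cdot B=ah$ for an integer $a\geq1$. Equation \eqref{e-degree} shows that
\[
a\leq\kappa m-1,
\]
and in particular $m\geq1$.

The Hodge index theorem gives $B^2\leq a^2h$. Combining this with Lemma \ref{l-orbit}(2), we obtain
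\begin{equation}\label{e-adjunction}
-2c\ \leq\ C\cdot(C+K_X)\ \leq\ h\big(a(a-\iota)-\kappa^2m(m-1)\big).
\end{equation}
By Lemma \ref{l-orbit}(1), the integer $c$ divides both $H\cdot C=ah$ and $L\cdot C$. We distinguish three cases.

\begin{case}
$m=1$.
\end{case}
Then $a\leq\kappa-1=\iota$, so (a) holds.

\begin{case}
$m\geq2$ and $a\leq\kappa m-2$.
\end{case}
Since $c\leq ah$, inequality \eqref{e-adjunction} yields
\[
a(a-\iota+2)\geq\kappa^2m(m-1).
\]
On the other hand $1\leq a\leq\kappa m-2$ and $a-\iota+2\leq\kappa(m-1)+1$. Therefore
\begin{align*}
a(a-\iota+2)&\leq(\kappa m-2)\big(\kappa(m-1)+1\big)\\
&=\kappa^2m(m-1)-\kappa(m-2)-2\\
&<\kappa^2m(m-1).
\end{align*}
So this case does not occur.

\begin{case}
$m\geq2$ and $a=\kappa m-1$.
\end{case}
Now $L\cdot C=-\kappa h$, so $c$ divides both $\kappa h$ and $(\kappa m-1)h$. Hence $c$ divides $h$. As $a-\iota=\kappa(m-1)$, inequality \eqref{e-adjunction} becomes
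\[
-2h\ \leq\ -2c\ \leq\ C\cdot(C+K_X)\ \leq\ -h\kappa(m-1).
\]
Thus $\kappa(m-1)\leq2$, which means that $(\kappa,m)$ is $(2,2)$, $(1,2)$ or $(1,3)$. The corresponding values of $a$ are $3$, $1$ and $2$. Finally $C\cdot(C+K_X)<0$, so the components of $B$ are rational by Lemma \ref{l-orbit}(3). Hence (b) or (c) holds.
\end{proof}

\begin{corollary}\label{c-plane}
Let $Z\subset\bP^2_k$ be a closed point of degree $16$. Its geometric points satisfy Nagata's inequality if and only if $Z$ does not lie on a cubic.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t-closed-point} with $H$ the class of a line and $\iota=3$. Nagata's inequality is equivalent to the nefness of $L=4H-E$. If it fails, then case (a) holds. So $Z$ lies on a curve of degree at most $3$, and hence on a cubic. Conversely, a cubic through the sixteen points violates the inequality, as $12<16$.
\end{proof}

\begin{corollary}\label{c-other}
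Let $S$ be a surface over $k$, and let $E$ be the exceptional divisor of the blow-up of a closed point $Z\subset S$.
\begin{enumerate}
\item Suppose that $S\subset\bP^3_k$ is a smooth quadric whose rulings are exchanged by $G$, with hyperplane class $H$, and that $Z$ has degree $18$. Then $3H-E$ is nef if and only if $Z$ does not lie on a curve of bidegree $(2,2)$.
\item Suppose that $S$ is an abelian surface, that $H\in N(S)$ is an ample class satisfying condition \textup{(2)} of Theorem \ref{t-closed-point}, and that $Z$ has degree $H^2$. Then $H-E$ is nef.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $N(S)=\bZ H$, $H^2=2$ and $\iota=2$, so only case (a) of Theorem \ref{t-closed-point} can occur. It gives a curve of bidegree $(1,1)$ or $(2,2)$ through $Z$. Conversely, $3H-E$ has degree at most $12-18<0$ on the strict transform of a curve of bidegree $(2,2)$ through $Z$.

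In (2) we have $\iota=0$, which excludes (a) and (b). Case (c) is impossible because an abelian surface contains no rational curve.
\end{proof}

\begin{example}
Let $f\in k[t]$ be any irreducible polynomial of degree $16$, and consider the sixteen points $(1:\theta:\theta^5)$, where $\theta$ runs over the roots of $f$. The values of the ten cubic monomials at such a point are the powers $\theta^{i+5j}$ with $i+j\leq3$. These exponents are distinct and at most $15$, so the values are linearly independent over $k$. Thus the points do not lie on a cubic, and they satisfy Nagata's inequality. This applies over every finite field, including $\bF_2$.
\end{example}

\begin{corollary}\label{c-dense}
For every prime $p$, the $16$-tuples of distinct points of $\bP^2(\overline{\bF}_p)$ which satisfy Nagata's inequality are Zariski dense in $(\bP^2)^{16}$.
\end{corollary}

\begin{proof}
Use affine coordinates $(x_i,y_i)$, $0\leq i\leq15$, and let $P$ be a non-zero polynomial in these variables over $\overline{\bF}_p$. We must find a tuple as in the statement at which $P$ does not vanish. Multiply $P$ by $\prod_{i<j}(x_i-x_j)$ and by the determinant of the ten cubic monomials evaluated at the first ten points. Both factors are non-zero polynomials. We may therefore assume that any tuple with $P\neq0$ consists of distinct points which do not lie on a cubic.

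Choose a power $q$ of $p$ with $q>\deg P$, and a basis $e_1,\dots,e_{16}$ of $\bF_{q^{16}}$ over $\bF_q$. The matrix $(e_j^{q^i})$ is invertible, so
\[
x_i=\sum_j u_je_j^{q^i},\qquad y_i=\sum_j v_je_j^{q^i}
\]
is an invertible linear change of variables. It turns $P$ into a non-zero polynomial of degree less than $q$, which cannot vanish at all $(u,v)\in\bF_q^{32}$. At a point $(u,v)$ where it does not vanish, the sixteen points $(x_i,y_i)$ are distinct and are permuted cyclically by the $q$-power Frobenius. They form a closed point of degree $16$ of $\bP^2_{\bF_q}$, and Corollary \ref{c-plane} applies.
\end{proof}

\begin{remark}\label{r-strict}
Suppose that the closed point in Corollary \ref{c-plane} does not lie on a cubic. The lattice $N(X)$ is generated by $H$ and $E$, and the orthogonal complement of $L=4H-E$ in it is $\bZ L$. So if $L\cdot\Gamma=0$ for an integral curve $\Gamma$, the sum of the conjugates of $\Gamma$ belongs to $|mL|$ for some $m\geq1$. Conversely, as $L$ is nef and $L^2=0$, every component of a member of $|mL|$ has $L$-degree zero.

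Hence the non-ample divisor $L$ is positive on every curve if and only if none of its positive multiples is effective. We do not decide whether this happens for some $Z$ over a finite field.
\end{remark}

\section{Applications to specialisation of nefness}\label{s-specialisation}

Let $t$ be a closed point of a scheme of finite type over $\bZ$. Its residue field is finite, so the invariant $d(L_t)$ of a line bundle on a surface over $t$ is determined by the action of Frobenius on numerical classes.

\begin{theorem}\label{t-specialisation}
Let $T$ be an integral scheme of finite type over $\bZ$, and let $\mathcal{X}\to T$ be a smooth projective morphism with geometrically connected fibres of dimension $2$. Let $L$ be a line bundle on $\mathcal{X}$ whose restriction to the geometric generic fibre is nef, numerically non-trivial and of square zero. Then there is a dense open subset $U\subseteq T$ such that $L_t$ is nef for every closed point $t\in U$ with $K_{\mathcal{X}_t}\cdot L_t<2d(L_t)$.
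\end{theorem}

\begin{proof}
After shrinking $T$, we may assume that some prime $\ell$ is invertible on $T$ and that there is a relatively very ample line bundle $A$. The intersection numbers among $L_t$, $A_t$ and $K_{\mathcal{X}_t}$ do not depend on $t$. In particular $L_t^2=0$, and $L_t\cdot A_t>0$ by the Hodge index theorem on the generic fibre. The geometric Picard number of a fibre is at most its second $\ell$-adic Betti number, which is also independent of $t$.

Proposition \ref{p-bound} therefore gives an integer $e$ with the following property. If $t$ is a closed point with $K_{\mathcal{X}_t}\cdot L_t<2d(L_t)$, then every integral curve of the geometric fibre on which $L_t$ is negative has $A$-degree at most $e$.

An integral projective curve of degree at most $e$ has arithmetic genus between $0$ and $(e-1)(e-2)/2$. So such curves have only finitely many Hilbert polynomials. Let $\mathcal{H}$ be the union of the corresponding relative Hilbert schemes of $\mathcal{X}/T$. It is projective over $T$. The function
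\[
[W]\longmapsto\chi(W,L|_W)-\chi(W,\mathcal{O}_W)
\]
is locally constant on $\mathcal{H}$, and it equals the degree of $L$ on the one-cycle of $W$. The locus $\mathcal{H}^-$ where it is negative is thus closed in $\mathcal{H}$, and the image of $\mathcal{H}^-$ is closed in $T$. This image misses the generic point, because $L$ is nef on the geometric generic fibre. Its complement is the required set $U$.
\end{proof}

\begin{corollary}\label{c-primes}
Let $F$ be a number field and let $Z\subset\bP^2_F$ be a reduced subscheme of length $16$ whose geometric points satisfy Nagata's inequality. Let $\Pi\subseteq S_{16}$ be the group by which Galois permutes these points. Let $\delta$ be the proportion of elements of $\Pi$ all of whose cycles have length divisible by $4$.

Then the primes of $F$ at which the reduction of $Z$ satisfies Nagata's inequality have lower density at least $\delta$.
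\end{corollary}

\begin{proof}
Over a dense open subset $T\subseteq\Spec\mathcal{O}_F$, the closure of $Z$ in $\bP^2_T$ is finite \'etale. Its blow-up $\mathcal{X}\to T$ is smooth and projective. The divisor $L=4H-E$ satisfies the hypotheses of Theorem \ref{t-specialisation}, and
\[
K_{\mathcal{X}_t}\cdot L_t=-12+16=4 .
\]
Let $n_1,\dots,n_s$ be the cycle lengths of Frobenius at a closed point $t\in T$. The lattice $N(\mathcal{X}_t)$ is generated by $H$ and by the sums of the exceptional curves over each cycle. Hence $d(L_t)=\gcd(4,n_1,\dots,n_s)$. If every $n_i$ is divisible by $4$, then $K_{\mathcal{X}_t}\cdot L_t=4<8=2d(L_t)$. By Theorem \ref{t-specialisation}, the divisor $L_t$ is nef for all but finitely many of these primes. They have density $\delta$ by the Chebotarev density theorem.
\end{proof}

\begin{example}
Let $Z\subset\bP^2_F$ be a closed point of degree $16$ which does not lie on a cubic, and suppose that $\Pi=S_{16}$. By Corollary \ref{c-plane} it satisfies the hypothesis of Corollary \ref{c-primes}. The proportion $\delta$ is the coefficient of $z^{16}$ in
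\[
\exp\Big(\sum_{j\geq1}\frac{z^{4j}}{4j}\Big)=(1-z^4)^{-1/4},
\]
namely $195/2048$. So Nagata's inequality holds for the reductions of $Z$ at a set of primes of lower density at least $195/2048$.
\end{example}

\end{document}
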